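# Sealing from LSA-over-uB without hod mice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sargsyan and Trang state that Sealing and LSA-over-uB are equiconsistent over a proper class of Woodin cardinals and a stationary class of measurable cardinals. We give a short proof of one direction, in a stronger form: over that theory, LSA-over-uB implies that Sealing holds in a collapse extension of $V$ itself. The proof uses no mice and no core model induction.

**We do not prove the converse**, so this is not a proof of the full equiconsistency. We show that LSA-over-uB cannot have generically absolute witnesses, and we identify a step in the published proof of the converse that appears to be incorrect.

## 1. Introduction

Shoenfield showed that forcing cannot change the truth of a $\Sigma^1_2$ statement. Woodin showed that, given a proper class of Woodin cardinals, it cannot change the theory of $L(B,\mathbb R)$ for a universally Baire (uB) set $B$. Sealing asks the same of the model built over all uB sets at once.

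Throughout, $\mathbb R=\omega^\omega$ and "generic" means set generic. We write $\mathbb R_g$ and $\Gamma_g$ for the reals and the uB sets of $V[g]$, and $L(\Gamma_g)$ for $L(\Gamma_g,\mathbb R_g)$. For $B\in\Gamma_g$ and $V[g]\subseteq V[g']$, the canonical interpretation of $B$ in $V[g']$ is $B^{g'}$.

**Definition 1.1.** *Closure* says that $\wp(\mathbb R_g)\cap L(\Gamma_g)=\Gamma_g$ for every generic $g$. *Sealing* adds that each $L(\Gamma_g)$ satisfies $\mathsf{AD}^+$, and that whenever $V[g]\subseteq V[g']$, some elementary embedding $L(\Gamma_g)\to L(\Gamma_{g'})$ sends each $B\in\Gamma_g$ to $B^{g'}$.

**Definition 1.2.** $\mathsf{LSA}$ says that $\mathsf{AD}^+$ holds, there is a largest Suslin cardinal $\kappa$, and for no $\alpha<\kappa$ is there an ordinal definable (OD) map of $\wp(\alpha)$ onto $\kappa$. A *witness* is a set $A\subseteq\mathbb R$ such that $L(A,\mathbb R)\models\mathsf{LSA}$ and the Suslin, co-Suslin sets of $L(A,\mathbb R)$ are exactly the uB sets. *LSA-over-uB* says that every generic extension has a witness.

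Let $T$ be ZFC together with "there is a proper class of Woodin cardinals" and "every definable club class contains a measurable cardinal". The main theorem of [ST1] states that Sealing and LSA-over-uB are equiconsistent over $T$. We prove the following.

**Theorem 1.3.** Assume $T$ and Closure. Then for some $\alpha$, $\mathrm{Col}(\omega,{<}\alpha)$ forces Sealing.

**Corollary 1.4.** If $T$ + LSA-over-uB has a model, so does $T$ + Sealing. The same holds for well-founded models.

Theorem 1.3 also gives the equiconsistency over $T$ of Sealing with the principle $\mathsf{Sealing}^-$ of [ST1], which lies between Sealing and Closure.

For the converse of Corollary 1.4 we have only an obstruction.

**Theorem 1.5.** Assume $T$. No formula, even with parameters, defines a witness $A_g$ in every $V[g]$ in such a way that
$$(L(A_g,\mathbb R_g),\in,A_g,x)\equiv(L(A_{g'},\mathbb R_{g'}),\in,A_{g'},x)$$
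whenever $V[g]\subseteq V[g']$ and $x\in\mathbb R_g$.

**Earlier work.** Woodin obtained Sealing by collapsing a supercompact cardinal (see [L1]). Sargsyan and Trang [ST2] and Müller and Sargsyan [MuS] obtained it by representing the uB sets as a derived model. Poveda [P] has announced that the collapse in Woodin's theorem is unnecessary. Koschat, Müller and Sargsyan [KMS] carry out part of a core model induction without mice. All of these use strong or supercompact cardinals, which $T$ does not supply. The only earlier proof of Corollary 1.4 known to us is that of [ST1], which builds a hybrid mouse using the theory of [ST4] and then forces over it.

**The method.** We code sets of reals by $\omega$-sequences of ordinals. Closure implies that at a measurable cardinal there are few relevant norms on codes. After a collapse, these norms give a tree for each definable property of codes. Sealing then follows from the absoluteness of well-foundedness.

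Several ideas are borrowed. Obtaining a tree from a small family of norms and an elementary embedding goes back to Martin and Woodin; our use of a measurable cardinal follows Wilson's treatment of $\Pi^2_1$ sets (see [W]). Lemma 4.2 is a coarse form of the failure of covering in [ST1, §5]. Lemma 3.3(b) is Moschovakis's second periodicity argument [Mo], and Lemma 3.3(c) uses category in the manner of the Kechris–Woodin generic codes. Proposition 5.3 plays the role of the derived model representations of [ST2, MuS].

## 2. An overview of the background

We quote three groups of standard facts.

**Fact 2.1** (Martin, Steel, Woodin; see [St, L1]). Assume there is a proper class of Woodin cardinals.

1. The uB sets are closed under complements, continuous preimages, projections and countable joins. Each uB set $B$ has a uB scale, and $L(B,\mathbb R)\models\mathsf{AD}^+$.
2. For uB $B$, $(HC,\in,B)\prec(HC^{V[g]},\in,B^g)$.
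3. For uB $B$ and $x\in\mathbb R$, the statement "there is a uB set $C$ with $(HC,\in,B,C)\models\theta(x)$" holds in $V$ iff it holds of $B^g$ in $V[g]$.

Under $T$ and Closure, each $L(\Gamma_g)$ therefore satisfies
$$Z:\qquad \mathsf{ZF}+\mathsf{DC}+\mathsf{AD}^++V{=}L(\wp(\mathbb R))+\text{“every set of reals is Suslin”}.$$
Here $\mathsf{DC}$ comes from closure under countable joins. For the same reason, every $\omega$-sequence in $V[g]$ of ordinals below $\Theta^{L(\Gamma_g)}$ is bounded and belongs to $L(\Gamma_g)$.

Call a set *small* if it is a surjective image of $\mathbb R$. A *measure* is a countably complete ultrafilter.

**Fact 2.2.** Assume $Z$.

1. (Martin, Woodin; see [L2].) $\mathsf{AD}_{\mathbb R}$ holds. Hence (Solovay [So]) the sets $\{\sigma:\sigma\text{ is closed under }f\}$, for $f:\mathbb R^{<\omega}\to\mathbb R$, generate a normal fine measure on $\wp_{\omega_1}(\mathbb R)$.
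2. (Moschovakis, Kunen; see [J].) For $\beta<\Theta$, $\wp(\beta)$ is small and every measure on $\beta^{<\omega}$ is OD.
3. (Martin, Steel [MS].) Every set of reals is homogeneously Suslin, via measures on $\beta^{<\omega}$ for some $\beta<\Theta$.
4. (Woodin; see [StT].) The union of all small transitive sets is $\Sigma_1$-elementary in $V$.
5. Every set of reals has the Baire property, and well-ordered unions of meager sets are meager.

By (4) and Wadge's lemma, a real $y$ is OD from $B\subseteq\mathbb R$ iff it is definable from $B$ and ordinals over some small $L_\xi(\Delta,\mathbb R)$, where $\Delta\ni B$ is closed under complements and continuous preimages. So under Closure, "$y$ is OD from $B$ in $L(\Gamma_g)$" has the form covered by Fact 2.1(3).

**Fact 2.3** (sharps; cf. [So]). Assume $T$ and Closure. There is a club class of indiscernibles for $L(\Gamma_g)$ over $\Gamma_g$ that contains all sufficiently large cardinals. Every element of $L(\Gamma_g)$ is definable from indiscernibles and members of $\Gamma_g$, and $L_\iota(\Gamma_g)\prec L(\Gamma_g)$ for each indiscernible $\iota$.

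Let $\mathrm{Th}(\vec B)$ be the set of formulas true in $L(\Gamma_g)$ of $\vec B$ and increasing indiscernibles. Suppose that $\mathrm{Th}(\vec B)^{V[g]}=\mathrm{Th}(\vec B^{g'})^{V[g']}$ for all $\vec B$ from $\Gamma_g$. Then matching terms and indiscernibles gives the embedding required by Sealing. It thus suffices to make $\mathrm{Th}$ generically invariant.

## 3. Codes and convergent sequences

In this section we work in $Z$.

**Lemma 3.1.** If $E$ is small, then so is the set of OD subsets of $E$. Moreover, $\wp_{\omega_1}(E)$ carries a normal fine measure $\nu_E$ definable from $E$.

*Proof.* Fix a surjection $\pi:\mathbb R\to E$. Let $F$ uniformize the relation "$y$ is not OD from $\pi$ and $x$". Then $F$ is not OD from $\pi$ and a real. By Wadge's lemma, $\pi^{-1}[A]$ is a continuous preimage of $F$ for every OD $A\subseteq E$. This proves the first claim.

Let $\nu_E$ be the image of Solovay's measure under $\sigma\mapsto\pi[\sigma]$. Given another surjection $\pi'$, uniformization gives $f,f'$ with $\pi'\circ f=\pi$ and $\pi\circ f'=\pi'$. Then $\pi[\sigma]=\pi'[\sigma]$ for $\sigma$ closed under both, so $\nu_E$ does not depend on $\pi$. ∎

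By Lemma 3.1 and Fact 2.2(2), the measures on each $\beta^{<\omega}$ form a small, definably well-ordered set. List them all definably as $(m_\xi:\xi<\Theta)$, in order of increasing $\beta$. Call $a\in\Theta^\omega$ *good* if $(m_{a(n)})_n$ is a countably complete tower. This means that $m_{a(n)}$ concentrates on $n$-tuples, later measures project to earlier ones, and for any $A_n\in m_{a(n)}$ there is $f$ with $f{\restriction}n\in A_n$ for all $n$.

**Lemma 3.2.** For $\lambda<\Theta$ there are trees $S^+_\lambda$ and $S^-_\lambda$ on ordinals, definable from $\lambda$, that project to the good and the non-good members of $\lambda^\omega$.

*Proof.* A tower fails to be countably complete iff there are ordinals $\alpha_n$ with $\alpha_{n+1}<i_n(\alpha_n)$, where $i_n$ is the natural map between successive ultrapowers of the ordinals. The tree $S^-_\lambda$ searches for such ordinals, below the least sufficient bound, or for an initial segment that is not a tower.

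For $S^+_\lambda$, let $\beta$ be least such that all $m_\xi$ with $\xi<\lambda$ live on $\beta^{<\omega}$, and let $\nu=\nu_{\wp(\beta^{<\omega})}$. For countable $\rho$, put $A^\rho_\xi=\bigcap(\rho\cap m_\xi)\in m_\xi$. The tree checks that $a$ gives a tower and searches for ordinals $[f_0]_\nu,[f_1]_\nu,\dots$ such that for each $n$,
$$(f_0(\rho),\dots,f_{n-1}(\rho))\in A^\rho_{a(n)}\quad\text{for $\nu$-almost all }\rho .$$
If $a$ is good, the leftmost threads through the sequences $(A^\rho_{a(n)})_n$ give a branch. Conversely, given a branch and sets $A_n\in m_{a(n)}$, choose $\rho$ that contains every $A_n$ and satisfies all the displayed conditions. Then $(f_n(\rho))_n$ is a thread. ∎

A *code* is an element of $\Theta^\omega$. Fix a bijection $\#:\omega^{<\omega}\to\omega$ and put
$$c*x=(c(\#(x{\restriction}n)))_{n<\omega},\qquad B_c=\{x\in\mathbb R: c*x\text{ is good}\}.$$
By Fact 2.2(3), every set of reals is some $B_c$.

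A *norm* is an ordinal-valued function. Values in other well-orders are replaced by their ranks. Two norms are *equivalent* if they induce the same prewellordering. For a sequence $\varphi=(\varphi_m)$ of norms, $(y_i)$ is *$\varphi$-convergent* if $\varphi_m(y_i)$ is eventually constant for each $m$.

For $A\subseteq\lambda^\omega$, the *tree of $\varphi$ on $A$* consists of the pairs $(c{\restriction}n,(\varphi_m(c))_{m<n})$ with $c\in A$. It projects to the set of pointwise limits of $\varphi$-convergent sequences from $A$.

The next lemma gives three ways to add a coordinate to a convergent sequence.

**Lemma 3.3.** Let $\omega\le\lambda<\Theta$, and let $\varphi$ be a sequence of norms on $Y\times\lambda^\omega$. In each case below there are norms $\psi_m$ on $Y$ such that every $\psi$-convergent $(y_i)$ has the stated property.

* **(a)** Given $P\subseteq Y\times\lambda^\omega$: if all $y_i\in\mathrm{dom}(P)$, there are $d_i$ with $P(y_i,d_i)$ such that $(y_i,d_i)_i$ is $\varphi$-convergent.
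* **(b)** For every real $z$, after passing to a subsequence, there are reals $z_i\to z$ such that $(y_i,z_i)_i$ is $\varphi$-convergent.
* **(c)** Given $e\in\lambda^\omega$: there are $d_i\to d$ in $\lambda^\omega$ such that $\mathrm{ran}(e)\subseteq\mathrm{ran}(d)$ and $(y_i,d_i)_i$ is $\varphi$-convergent.

Each $\psi_m$ is uniformly definable from $Y$, $\lambda$ and finitely many $\varphi_l$, together with $P$ in case (a) and $e{\restriction}(m+1)$ in case (c).

*Proof.* Write $\bar\varphi_m=(\varphi_0,\dots,\varphi_m)$, with values ordered lexicographically.

(a) Let $\psi_m(y)$ be the least value of $\bar\varphi_m(y,d)$ subject to $P(y,d)$. Choose $d_i$ attaining $\psi_i(y_i)$. Then $\bar\varphi_m(y_i,d_i)=\psi_m(y_i)$ for $i\ge m$.

(b) For $s\in\omega^m$, consider the game $G_s(y,y')$. Players I and II alternately play integers, extending $s$ to reals $a$ and $a'$ respectively. Player II wins iff $\bar\varphi_m(y,a)\le\bar\varphi_m(y',a')$. Write $y\le_s y'$ if II has a winning strategy. Copying and composing strategies show that $\le_s$ is reflexive and transitive.

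Player I cannot have winning strategies in all games $G_s(y_i,y_{i+1})$ along an infinite sequence. Otherwise, copying I's moves in game $i+1$ as II's moves in game $i$ produces a descending sequence of values. By determinacy, $\le_s$ is therefore total and well-founded. Let the $\psi_m$ list the rank functions of the $\le_s$.

Given $z$, pass to a subsequence with $y_{i+1}\le_{z\restriction i}y_i$ for all $i$, and fix winning strategies for II. In $G_{z\restriction i}(y_{i+1},y_i)$, let I play $z(i)$ and then copy II's moves from the next game. If $z_i$ is II's real in game $i$, then I's real is $z_{i+1}$. Thus $z_i\to z$ and
$$\bar\varphi_i(y_{i+1},z_{i+1})\le\bar\varphi_i(y_i,z_i).$$
Each $\bar\varphi_m(y_i,z_i)$ is eventually non-increasing, hence eventually constant.

(c) Let $\nu=\nu_\lambda$. For countable $\rho\subseteq\lambda$, say that $t\in\rho^{<\omega}$ *decides* $\varphi_m$ at $(y,\rho)$ if $\varphi_m(y,\cdot)$ is constant on a comeager subset of $\{d\in\rho^\omega:t\subseteq d\}$. By Fact 2.2(5), every $t$ has a deciding extension. By normality, a single extension works for almost all $\rho$.

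Put $t_{-1}(y)=\emptyset$. Let $t_m(y)$ be the least extension of $t_{m-1}(y)^\frown e(m)$ that decides $\varphi_m$ at $(y,\rho)$ for almost all $\rho$, and let $f_m^y(\rho)$ be the value decided. Set $\psi_m(y)=(t_m(y),[f^y_m]_\nu)$.

Let $(y_i)$ be $\psi$-convergent. By countable completeness, choose one $\rho$ at which every $t_m(y_i)$ decides $\varphi_m$, and at which $f_m^{y_i}$ and $f_m^{y_{i'}}$ agree whenever they agree almost everywhere. Choose $d_i\in\rho^\omega$ extending $t_i(y_i)$ with $\varphi_m(y_i,d_i)=f^{y_i}_m(\rho)$ for all $m\le i$. These $d_i$ are as required. ∎

**Corollary 3.4.** If a tree $S$ projects to $A\subseteq\lambda^\omega\times\mathbb R$, then $A'=\{c:\forall x\,(c,x)\in A\}$ is the projection of a tree definable from $S$ and $\lambda$.

*Proof.* On $A$, let $\varphi_m$ be the $m$th entry of the leftmost branch; elsewhere let it be $0$. Take $\psi$ from Lemma 3.3(b), and use the tree of $\psi$ on $A'$. Suppose $c$ is the limit of a $\psi$-convergent sequence $(c_i)$ from $A'$, and $z\in\mathbb R$. The leftmost branches for $(c_i,z_i)$ converge to a branch for $(c,z)$. Hence $c\in A'$. ∎

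## 4. Norms at a measurable cardinal

Assume $T$ and Closure. Fix a measurable cardinal $\mu$ with the following property:

$(*)$ In every extension by a poset of size ${<}\mu$, each ${<}\mu$-uB set is uB.

This holds whenever $V_\mu$ is sufficiently elementary in $V$.

Let $j:V\to M_1$ be the ultrapower by a normal measure $U$ on $\mu$, and let $k=j(j):M_1\to M_2$ be the ultrapower by $j(U)$. The restriction of $j$ is a second elementary map $M_1\to M_2$, and we use both. We have
$$k\circ j=j\circ j\qquad\text{and}\qquad k(\xi)\le j(\xi)\text{ for all }\xi .$$
For the inequality, let $\beta$ be least with $j(\beta)>\xi$, and apply $j$ to "$j(\gamma)\le\xi$ for all $\gamma<\beta$".

Let $G_2\subseteq\mathrm{Col}(\omega,{<}j(j(\mu)))$ be $V$-generic. Let $G_0$, $h$ and $G_1$ be its parts below $\mu$, $\mu+1$ and $j(\mu)$. The embeddings lift to
$$V[G_0]\xrightarrow{\ j\ }M_1[G_1]\xrightarrow{\ k\ }M_2[G_2].$$
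Let $W_0,W_1,W_2$ be the models $L(\Gamma)$ of these three universes, and let $\Theta_r=\Theta^{W_r}$. In Sections 4 and 5, $\Gamma_h$ and $\mathbb R_h$ are computed in $M_1[h]$.

Call $V[g]\subseteq V[G_0]$ *intermediate* if $g$ is generic for a poset of size ${<}\mu$. Then $V[G_0]$ is a $\mathrm{Col}(\omega,{<}\mu)$-extension of $V[g]$. By homogeneity, every set of ordinals definable in $V[G_0]$ from parameters in $V[g]$ belongs to $V[g]$.

**Lemma 4.1.** Let $V[g]$ be intermediate.

* **(a)** If $c\in V[g]$ is a code of $W_0$, then $B_c\cap V[g]\in\Gamma_g$, and its interpretation in $V[G_0]$ is $B_c$.
* **(b)** If $B\in\Gamma_g$ and $\lambda<\Theta_0$, then $\{c\in\lambda^\omega:B_c=B^{G_0}\}$ is the projection of a tree in $V[g]$. In particular, $B^{G_0}$ has a code in $V[g]$.

*Proof.* (a) The trees $S^\pm_\lambda$ are in $V$, so $V[g]$ has trees for $B_c$ and its complement. By homogeneity and absorption they are ${<}\mu$-absolutely complementing. Apply $(*)$.

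(b) Take uB scales on $B$ and its complement in $V[g]$. Their interpretations are scales by Fact 2.1(2). The trees of these scales lie in $W_0$ and are definable from parameters in $V[g]$. Combined with $S_\lambda^\pm$, they give a tree for the relation "$x\in B_c\leftrightarrow x\in B^{G_0}$". Apply Corollary 3.4 and homogeneity. The last claim follows from absoluteness of well-foundedness. ∎

By elementarity, Lemma 4.1 also holds over $M_1$ and $M_2$.

Every code of $W_0$ lies in some $V[G_0{\restriction}\alpha]$ with $\alpha<\mu$. So by (a), $W_0$ has only $\mu$ sets of reals, as counted in $V[G_0]$. Hence $|\Theta_0|=\mu$ and $j{\restriction}\Theta_0\in M_1$, and the codes of $W_0$ form a countable set in $M_1[h]$.

Let $(u^r_\gamma:\gamma\in\mathrm{Ord})$ be the canonical enumeration in $W_r$ of the OD norms on finite tuples of codes. On tuples of codes of $W_0$, define
$$v_\gamma(\vec c)=u^1_\gamma(j(\vec c)).$$
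By homogeneity, $v_\gamma$ is uniformly definable from $U$ and $\gamma$ over $(V[G_0],V)$.

**Lemma 4.2.** There is a set $J\in V$ of size at most $\mu$ such that every $v_\gamma$ is equivalent to $v_\delta$ for some $\delta\in J$.

*Proof.* Let $(c_n)\in M_1[h]$ enumerate the codes of $W_0$. By Lemma 4.1(a) over $M_1$, the join of the sets $j(B_{c_n})=B_{j(c_n)}$ is $B^{G_1}$ for some $B\in\Gamma_h$. The Wadge ranks of these sets are exactly the ordinals in $j[\Theta_0]$. Hence the sequence $(j(c_n))_n$ is definable in $W_1$ from $B^{G_1}$ and a real $x\in\mathbb R_h$.

Through this enumeration, the prewellordering of $v_\gamma$ is coded by a real $y_\gamma\in\mathbb R_h$ that is OD in $W_1$ from $B^{G_1}$ and $x$. By the remark after Fact 2.2, $y_\gamma$ is OD in $L(\Gamma_h)$ from $B$ and $x$. Since $L(\Gamma_h)\models\mathsf{AD}$, there are only countably many such reals in $M_1[h]$.

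Let $J$ consist of those $\gamma$ for which $v_\gamma$ is equivalent to no earlier $v_\delta$. By homogeneity $J\in M_1$. It is countable in $M_1[h]$, so $|J|\le\mu$. ∎

**Lemma 4.3.** For every $\gamma$ and every $\lambda<\Theta_0$, some $u^0_\delta$ is equivalent to $v_\gamma$ on tuples from $\lambda^\omega$.

*Proof.* Work in $W_0$. Let $E$ be the set of pairs of such tuples, let $\mathcal O$ be the set of OD subsets of $E$, and let $F$ be their disjoint union. We claim that for $\nu_F$-almost all $\rho$, every member of $\mathcal O$ agrees on $\rho\cap E$ with a member of $\rho\cap\mathcal O$.

Otherwise let $A_\rho$ be the least counterexample, and put
$$A=\{y\in E:y\in A_\rho\text{ for almost all }\rho\}.$$
Then $A\in\mathcal O$. By fineness and normality, almost all $\rho$ satisfy $A\in\rho$ and $A\cap\rho=A_\rho\cap\rho$, a contradiction.

The set $\mathbb R^{W_0}$ is countable in $W_1$ and closed under $j(f)$ for every $f:\mathbb R^{<\omega}\to\mathbb R$ in $W_0$. Hence $j[F]\in j(X)$ for every $X\in\nu_F$. By the claim, the prewellordering of $u^1_\gamma$ agrees on $j[E]$ with $j(A')$ for some $A'\in\mathcal O$. This $A'$ is the prewellordering of $v_\gamma$ on the given tuples, and its rank function is OD. ∎

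Let $\varphi=(\varphi_m)$ list the norms $j(v_\delta)$ for $\delta\in J$, together with the coordinate functions on tuples of codes of $W_1$. Since $j[J]$ is countable in $M_1[h]$, we can choose $\varphi$ definable in $M_1[G_1]$ from parameters in $M_1[h]$.

Call an element of $W_2$ *old* if it is definable in $W_2$ from ordinals in the range of $j$. The old norms on tuples of codes are exactly the $u^2_{j(\gamma)}$.

**Lemma 4.4.**

* **(a)** Every $j(u^0_\gamma)$ is equivalent to some $\varphi_m$.
* **(b)** If $(\vec c_i)$ is $\varphi$-convergent, then every old norm is eventually constant on $(k(\vec c_i))_i$.
* **(c)** For $\lambda<\Theta_1$, each $k(\varphi_m)$ is equivalent to an old norm on tuples from $j(\lambda)^\omega$.

*Proof.* By Lemma 4.2, every $j(v_\gamma)$ is equivalent to some $\varphi_m$. Part (a) follows, because $v_{j(\gamma)}=j\circ u^0_\gamma$ is equivalent to $u^0_\gamma$. Part (b) follows, because applying $j$ to the definition of $v_\gamma$ gives
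$$j(v_\gamma)(\vec c)=u^2_{j(\gamma)}(k(\vec c)).$$

Part (c) is clear for coordinate functions, so let $\varphi_m=j(v_\delta)$. This is the norm defined over $M_1[G_1]$ from $j(U)$ and $j(\delta)$. By Lemma 4.3 over $M_1$, it is equivalent to some $u^1_\gamma$ on tuples from $\lambda^\omega$. By homogeneity, the empty condition forces this over $M_1$.

Apply $j:M_1\to M_2$ to that forcing statement. The norm defined from $j(j(U))$ and $j(j(\delta))$ is then equivalent to $u^2_{j(\gamma)}$ on tuples from $j(\lambda)^\omega$. Since $j\circ j=k\circ j$, that norm is $k(\varphi_m)$. ∎

## 5. Types and their limits

**Definition 5.1.** A sequence $(\vec c_i)$ of $n$-tuples of codes of $W_1$ *realizes* an array $p=(p_{l,m}:l\le n,\ m<\omega)$ if, for all $l$ and $m$, $\varphi_m(\vec c_i{\restriction}l)=p_{l,m}$ for large $i$. An array that is realized is an *$n$-type*.

The $n$-types are the branches of a tree, which lies in $M_1[h]$ by homogeneity. Since the coordinate functions are among the $\varphi_m$, a type determines the pointwise limit of any sequence realizing it. We call this its *limit*.

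Let $P$ be an OD relation on codes in $W_0$. We say that $p$ *says* $P$ if $j(P)(\vec c_i)$ holds for large $i$. By Lemma 4.4(a), this depends on just one entry of $p$, and $p$ says either $P$ or its negation.

**Proposition 5.2.** Let $p\in M_1[h]$ be an $n$-type. Each of the following requirements can be met by an $(n+1)$-type $q\in M_1[h]$ extending $p$. Here $d$ denotes the last code in the limit of $q$.

* **(a)** $q$ says $P$, where $P$ is OD in $W_0$ and $p$ says $\exists c'\,P(\vec c,c')$.
* **(b)** $d=z$, for a given $z\in\mathbb R_h$.
* **(c)** $B_{d\circ z}=B^{G_1}$ for some $z\in\mathbb R_h$, for a given $B\in\Gamma_h$.

*Proof.* In (a) and (b), the solutions $q$ form the projection of a tree in $M_1[h]$. By Lemma 4.1(b), so do the solutions $(q,z)$ in (c) with $d$ below any fixed bound. By absoluteness, it suffices to find a solution in $M_1[G_1]$, allowing any real $z$ in (c). By elementarity, it suffices to solve the $k$-image of that problem in $M_2[G_2]$.

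Let $(\vec c_i)\in W_1$ realize $p$. In (a), discard finitely many terms so that each $\vec c_i$ has some $c'$ with $j(P)(\vec c_i,c')$. In (c), fix a code $e\in M_1[h]$ for $B^{G_1}$. Choose an infinite $\lambda<\Theta_1$ bounding all these codes. Since $k(\lambda)\le j(\lambda)$, their $k$-images lie in $j(\lambda)^\omega$.

Work in $W_2$, with $Y=(j(\lambda)^\omega)^n$. Consider the rank functions of the prewellorderings that the $k(\varphi_m)$ induce on $Y\times j(\lambda)^\omega$. Their sequence belongs to $W_2$ by closure under countable joins, and each of them is old by Lemma 4.4(c). Apply the corresponding part of Lemma 3.3 to this sequence.

In (a), use the restriction of $k(j(P))$, which is old because $k\circ j=j\circ j$. In (c), use $j\circ e$, whose finite initial segments are old. Here $j\circ e\in M_2[h]$: the range of $e$ is covered by a set in $M_1$ of size $\mu$, and $M_2$ contains every $\mu$-sequence of ordinals from $V$.

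In every case the resulting norms $\psi_m$ are old. By Lemma 4.4(b), $(k(\vec c_i))_i$ is $\psi$-convergent. Lemma 3.3 therefore extends $k(p)$, which settles (a) and (b). In (c), it gives a limit $d$ with $j\circ e=d\circ z$ for some real $z$. It remains to check that
$$(B_{j\circ e})^{W_2}=k(B^{G_1}).$$

The models $M_1[h]$ and $M_2[h]$ have the same reals, and $k(B)=B$. So $B$ is uB in $M_2[h]$, and the right side is its interpretation. For $x\in\mathbb R_h$, applying $j$ pointwise turns a branch of $S^\pm_\lambda$ over $e*x$ into a branch of $j(S^\pm_\lambda)=(S^\pm_{j(\lambda)})^{W_2}$ over $(j\circ e)*x$. Thus $B_{j\circ e}\cap M_2[h]=B$. By Lemma 4.1(a) over $M_2$, the left side is also the interpretation of $B$. ∎

For a formula $\theta$, let $P_\theta$ be the set of tuples $(c^1,\dots,c^n)$ of codes of $W_0$ with $\theta\in\mathrm{Th}(B_{c^1},\dots,B_{c^n})$. This relation is OD in $W_0$.

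**Proposition 5.3.** Let $p\in M_1[h]$ be a type with limit $(c^1,\dots,c^n)$. Then $p$ says $P_\theta$ iff
$$M_1[h]\models\theta\in\mathrm{Th}(B_{c^1}\cap\mathbb R_h,\dots,B_{c^n}\cap\mathbb R_h).$$

*Proof.* In $V[G_2]$, the sets $\mathbb R_h$ and $\Gamma_h$ are countable, and so is the set of OD relations on codes of $W_0$. Build there a chain $p=p_n\subseteq p_{n+1}\subseteq\cdots$ of types, each in $M_1[h]$, that meets all requirements of Proposition 5.2. A requirement of kind (a) arising at one stage may be met at a later stage by adding dummy variables.

For $i\ge n$, choose an $i$-tuple $\vec c_i$ that agrees with $p_i$ on $\varphi_0,\dots,\varphi_i$, for all of its initial segments. Then $(\vec c_i{\restriction}l)_{i\ge l}$ realizes $p_l$.

Fix large cardinals $\iota_0<\iota_1<\dots<\iota$, all fixed by $j$, and let $Q$ be level $\iota$ of $W_0$. For a function $F$ from $l$-tuples of codes to $Q$ that is OD in $W_0$, write
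$$F_i=j(F)(\vec c_i{\restriction}l).$$
Form a structure from the sequences $(F_i)_i$, using eventual equality and eventual membership.

By Lemma 4.4(a), a formula about finitely many such sequences is either eventually true or eventually false in $j(Q)$. Łoś's theorem holds for this structure. For the existential step, recall that every element of $Q$ is OD in $W_0$ from a code. Apply requirement (a) to the relation "some element satisfying the formula is OD from $c'$", and take the least such element.

By Lemma 4.4(a) again, ordinal-valued sequences $(F_i)$ are eventually constant. So the structure is well-founded; let $N$ be its transitive collapse. The constant function with value $\gamma$ represents an ordinal between $\gamma$ and $j(\gamma)$. Hence $N$ has height $\iota$, and each $\iota_m$ represents itself.

If $F$ takes codes as values, then $(F_i)$ converges pointwise. The limit is definable from some $p_l$ and parameters in $M_1[h]$, so it lies in $M_1[h]$. In particular $\mathbb R^N\subseteq\mathbb R_h$, and requirement (b) gives equality.

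Suppose that $(e_i)$ and $(x_i)$ represent a code and a real of $N$, with limits $e$ and $x$. The least strict bound $\lambda$ of $e_i*x_i$ is eventually constant. So is the truth value of "$e_i*x_i$ is good", and so is each entry of the leftmost branch over $e_i*x_i$ in the appropriate tree $S^\pm_\lambda$. These branches converge to a branch over $e*x$. Therefore
$$x\in B_e\iff x_i\in B_{e_i}\text{ for all large }i.$$

Thus $(B_{e_i})_i$ represents $B_e\cap\mathbb R_h$, which belongs to $\Gamma_h$ by Lemma 4.1(a). By Łoś's theorem, every set of reals in $N$ arises this way. By requirements (b) and (c), applied with $e_i=d_i\circ z_i$, every member of $\Gamma_h$ arises this way.

Since $N\models V{=}L(\wp(\mathbb R))$, we conclude that $N=L_\iota(\Gamma_h)$. Now apply Łoś's theorem to $\theta$ and the ordinals $\iota_m$. ∎

**Corollary 5.4.** There is $\alpha<\mu$ such that $\mathrm{Col}(\omega,{<}\mu)$ forces: every $P_\theta$ is the projection of a tree in $V[G_0{\restriction}\alpha]$.

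*Proof.* Let $S_\theta\in M_1[h]$ be the tree that projects to the limits of the types saying $P_\theta$. Constant sequences show that $j(P_\theta)\subseteq p[S_\theta]$ in $M_1[G_1]$.

By Proposition 5.3, whether a type in $M_1[h]$ says $P_\theta$ depends only on its limit. So $p[S_\theta]$ and $p[S_{\neg\theta}]$ are disjoint in $M_1[h]$, and by absoluteness they are disjoint in $M_1[G_1]$. Hence $p[S_\theta]=j(P_\theta)$ for all $\theta$. The corollary follows from the elementarity of $j$ and homogeneity. ∎

## 6. Putting it all together

**Lemma 6.1.** Let $\alpha$ be as in Corollary 5.4, and let $V[g]\supseteq V[G_0{\restriction}\alpha]$ be intermediate. Then $\mathrm{Th}(\vec B)^{V[g]}=\mathrm{Th}(\vec B^{G_0})^{V[G_0]}$ for all $\vec B$ from $\Gamma_g$.

*Proof.* Let $\Gamma^*=\{B^{G_0}:B\in\Gamma_g\}$. By Lemma 4.1, these are exactly the sets with codes in $V[g]$.

Suppose that $\vec B$ is from $\Gamma^*$ and that $\theta\in\mathrm{Th}(\vec B,C)$ for some $C\in W_0$. Take codes for $\vec B$ in $V[g]$. The section of the tree for $P_\theta$ at these codes is ill-founded, so it has a branch in $V[g]$. Thus $C$ can be chosen in $\Gamma^*$.

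Let $H$ be the class of elements of $W_0$ definable from indiscernibles and members of $\Gamma^*$. Every element of $W_0$ is OD from a set of reals, so the preceding paragraph and the Tarski–Vaught test give $H\prec W_0$. The same paragraph shows that the sets of reals in $H$ are those of $\Gamma^*$. Considering singletons, the reals of $H$ are $\mathbb R_g$.

So $H$ collapses to $L(\Gamma_g)$. The collapse sends $B^{G_0}$ to $B$ and fixes all sufficiently large cardinals, which gives the result. ∎

*Proof of Theorem 1.3.* Suppose that no $\alpha$ works. Then for each $\alpha$, $\mathrm{Col}(\omega,{<}\alpha)$ forces that $\mathrm{Th}$ changes between some two successive generic extensions. Let $f(\alpha)$ be the least bound on the sizes of the posets needed.

By $T$, choose a measurable $\mu$ that satisfies $(*)$ and is closed under $f$. Take $\alpha<\mu$ from Corollary 5.4. The two extensions for this $\alpha$ can be absorbed into one $\mathrm{Col}(\omega,{<}\mu)$-extension, keeping the generic below $\alpha$ fixed. By Lemma 6.1, both agree with that extension about $\mathrm{Th}$, a contradiction. ∎

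*Proof of Corollary 1.4.* Set forcing preserves $T$, by the Lévy–Solovay theorem and because each definable club class of the extension contains one of the ground model. For well-founded models, pass to a countable transitive model before forcing. So it suffices to derive Closure from LSA-over-uB, as is also done in [ST1, §4].

In $V[g]$, let $A$ be a witness, and let $\kappa$ be the largest Suslin cardinal of $N=L(A,\mathbb R)$. We use the standard fact that the Suslin, co-Suslin sets of $N$ are its sets of Wadge rank below $\kappa$, and that each is $\beta$-Suslin for some $\beta<\kappa$ (see [J, §3]).

Suppose that $C\in L(\Gamma_g)\setminus\Gamma_g$ is a set of reals. In $N$, $C$ is definable from ordinals and a member of $\Gamma_g$, hence from ordinals and a tree $S$ on $\omega\times\beta$ with $\omega\le\beta<\kappa$. By Wadge's lemma, every member of $\Gamma_g$ is a continuous preimage of $C$. Taking Wadge ranks gives a map of $\mathbb R$ onto $\kappa$ that is OD from $S$. Letting $S$ vary gives an OD map of $\wp(\beta)$ onto $\kappa$, contradicting $\mathsf{LSA}$. ∎

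## 7. An obstruction to an upper bound for LSA-over-uB

*Proof of Theorem 1.5.* We adapt Wilson's argument for $\Pi^2_1$ sets. Suppose that $g\mapsto A_g$ is such a definition.

A model of $\mathsf{LSA}$ has a Suslin set that is not co-Suslin. So for some real $z\in V$, the model $L(A_\emptyset,\mathbb R)$ has a tree that is OD from $A_\emptyset$ and $z$ and whose projection is not co-Suslin. Take the least such tree. By hypothesis, the same definition gives in every $V[g]$ a tree whose projection is not uB.

Use the setting of Section 4, with $\mu$ above the parameters. Let $S_0,S_1,S_2$ be the trees so defined in $V[G_0]$, $M_1[G_1]$ and $M_2[G_2]$. By homogeneity they lie in $V$, $M_1$ and $M_2$, and
$$j(S_0)=S_1,\qquad j(S_1)=k(S_1)=S_2 .$$
For $t\in\mathrm{Ord}^{<\omega}$ and $x\in\mathbb R^{V[G_0]}\setminus p[S_0]$, let $r_t(x)$ be the rank of $t$ in the well-founded tree $(S_1)_x$, or $0$ if $t$ is not a node.

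Let $w\in M_1[h]$ be a real enumerating $\mathbb R^{V[G_0]}$. The prewellordering of $r_t$ is coded by a real that is OD from $A$, $z$ and $w$ in the model $L(A,\mathbb R)$ of $M_1[G_1]$. In the corresponding model of $M_1[h]$, $\mathsf{AD}$ gives one real that lists all reals so definable. By hypothesis, it still does so in $M_1[G_1]$. As in Lemma 4.2, there is therefore $J\in V$ of size at most $\mu$ such that each $r_t$ is equivalent to some $r_{t'}$ with $t'\in J$.

List the norms $j(r_t)$ for $t\in J$, using an enumeration in $M_1[h]$. Let $S\in M_1[h]$ be their tree on the complement of $p[S_1]$. We claim that $S$ projects to exactly that complement in $M_1[G_1]$.

Suppose that reals $x_i\notin p[S_1]$ converge to $x$ and converge in these norms. Then they converge in $j(r_t)$ for every $t$, and $j(r_t)(x_i)$ is the rank of $j(t)$ in $(S_2)_{x_i}$. If $b$ were a branch of $(S_1)_x$, then $j\circ b$ would be a branch of $(S_2)_x$. The eventual values of $j(r_{b\restriction n})(x_i)$ would then strictly decrease with $n$. This proves the claim.

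By elementarity, $p[S_0]$ and its complement are both projections of trees in some $V[G_0{\restriction}\alpha]$ with $\alpha<\mu$. By $(*)$, $p[S_0]$ is uB in $V[G_0]$, a contradiction. ∎

**Remark 7.1.** The witness proposed in [ST1, §3.2] is a short tree strategy $\Sigma$. Let $\gamma$ be the supremum of the first $\omega$ Woodin cardinals of the extension considered there. The proof of [ST1, Proposition 3.5] uses a countable hull $\mathcal M$ in which $\gamma$ collapses to $\lambda$. Its first paragraph asserts that the term for $\Sigma$ is evaluated correctly in every ${<}\lambda$-generic extension of $\mathcal M$. No special property of the hull is used.

However, if a fixed term is correct in this sense for club many hulls, then the set it names is ${<}\gamma$-uB, with interpretations given by the term (see [FMW, St]). By elementarity, $\Sigma$ would be Suslin and co-Suslin in the derived model of $\mathcal M$ at $\lambda$. The second paragraph of the same proof argues that it is not. We do not see how both paragraphs can be right. The difficulty is that a hull may regard a short tree as maximal, as [ST1, §2.1] itself notes.

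Theorem 1.5 rules out any repair that makes the theory of $L(\Sigma,\mathbb R)$, with real parameters, generically absolute. The neighbouring claim about Tower Sealing in [ST1, §3.3] has been withdrawn in [ST3]. None of this refutes the equiconsistency, since LSA-over-uB does not require its witnesses in different extensions to be related.

## 8. Open problems and questions

**Question 8.1.** Does the consistency of $T$ + Sealing imply that of $T$ + LSA-over-uB? Is the latter theory consistent at all?

**Question 8.2.** Does $T$ + Closure imply Sealing without a collapse? A positive answer would prove part of the final conjecture of [ST1].

## References

[FMW] Q. Feng, M. Magidor, W. H. Woodin, *Universally Baire sets of reals*, in Set Theory of the Continuum, Springer, 1992.

[J] S. Jackson, *Structural consequences of AD*, in Handbook of Set Theory, Springer, 2010.

[KMS] L. Koschat, S. Müller, G. Sargsyan, *A coarse core model induction argument*, arXiv:2612.47416.

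[L1] P. Larson, *The Stationary Tower*, AMS, 2004.

[L2] P. Larson, *Extensions of the Axiom of Determinacy*, AMS, 2023.

[MS] D. A. Martin, J. Steel, *The tree of a Moschovakis scale is homogeneous*, in The Cabal Seminar, Vol. I, Cambridge, 2008.

[Mo] Y. Moschovakis, *Descriptive Set Theory*, 2nd ed., AMS, 2009.

[MuS] S. Müller, G. Sargsyan, *Towards a generic absoluteness theorem for Chang models*, arXiv:2304.07623.

[P] A. Poveda, *The failure of the Ultimate-L conjecture*, arXiv:2612.36019.

[ST1] G. Sargsyan, N. Trang, *The exact consistency strength of the generic absoluteness for the universally Baire sets*, arXiv:2110.02725.

[ST2] G. Sargsyan, N. Trang, *Sealing from iterability*, Trans. Amer. Math. Soc. Ser. B 8 (2021), 229–248.

[ST3] G. Sargsyan, N. Trang, *Partial Tower Sealing*, arXiv:2512.06323.

[ST4] G. Sargsyan, N. Trang, *The Largest Suslin Axiom*, arXiv:2112.04396.

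[So] R. Solovay, *The independence of DC from AD*, in Cabal Seminar 76–77, Springer, 1978.

[St] J. Steel, *The derived model theorem*, in Logic Colloquium 2006, Cambridge, 2009.

[StT] J. Steel, N. Trang, *AD⁺, derived models, and Σ₁-reflection*, notes.

[W] T. Wilson, *Universally Baire sets and generic absoluteness*, J. Symb. Log. 82 (2017).
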